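\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\D}{{\cal D}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}
\title{{\bf Hamiltonian Integrability of Short Pulse Equations with Any Number of Components}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

A single construction gives bi-Hamiltonian structures for the vector, modified and Feng type short pulse systems with any number of components. For the vector system with three or more components we also determine all invariant skew-adjoint pseudodifferential operators regular at zero field. Up to a factor, only one of them is weakly nonlocal, and none is local. If the coupling matrix is singular and nonzero, the system has no Hamiltonian structure in this class.

\section{Introduction}

An optical pulse that lasts only a few cycles has no slowly varying envelope, so the nonlinear Schr\"odinger equation does not apply to it. The model derived for this regime by Sch\"afer and Wayne \cite{SW} is the short pulse (SP) equation
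\[
u_{xt}=u+\tfrac16\left(u^3\right)_{xx}\;.
\]
It is related to the sine-Gordon equation and has a zero-curvature representation (ZCR)
\begin{equation}
X_t-T_x+[X,T]=0\label{zc}
\end{equation}
with a spectral parameter \cite{SS}. Brunelli \cite{Br} showed that it is Hamiltonian with respect to both $\partial$ and $\partial^{-1}+u_x\partial^{-1}u_x$.

Polarized pulses require more components. Coupled systems were proposed by Pietrzyk, Kanatt\v{s}ikov and Bandelow \cite{PKB}, by Dimakis, M\"uller-Hoissen and Matsuno (DMM) \cite{DM,Ma1}, by Feng \cite{Fe1}, and by Yao and Zeng \cite{YZ}. For two components, Brunelli and Sakovich \cite{BS} wrote these systems, case by case, in the bi-Hamiltonian form
\begin{equation}
u_t=K=\D_1\,\delta H_2=\D_2\,\delta H_1\;.\label{bih}
\end{equation}
Several larger systems are now known. The DMM system exists for any number $n$ of components, and it contains the coupled complex SP equation \cite{Fe2} and the systems of \cite{Ho}. Matsuno \cite{Ma2} found an $n$-component modified SP equation, whose scalar case has the Hamiltonian pair given in \cite{HNW}. Popowicz \cite{Po} introduced four-component versions of the Feng, Matsuno and DMM systems. He obtained a Hamiltonian pair for a particular matrix version of the two-component DMM system and posed the other cases as an open problem. We know of no earlier pair for these families with arbitrary $n$, and of no classification of their Hamiltonian operators.

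In Section 2 we attach SP systems to symmetric Lie algebras and prove that they are bi-Hamiltonian. Sections 3 and 4 apply this to the $n$-component DMM system and to a family containing the Feng system, Matsuno's modified system and Popowicz's four-component versions of both. All of these have infinite local hierarchies. Sections 3 and 5 also show that the local Hamiltonian operators found in \cite{BS} for the DMM and Yao--Zeng systems have no analogues, regular at $u=0$, for $n\ge3$. The related multi-component mKdV and sine-Gordon hierarchies are known to be bi-Hamiltonian \cite{SaW,An}. Their operators are written in parallel-frame curvatures, which depend nonlocally on $u$, and we do not use them.

We give $\partial^{-1}$ a precise meaning through the symbolic representation \cite{GD,MN}. Functions are formal series in $u$ and in any auxiliary test fields. The symbol of a term of degree $d$ is obtained by substituting $u=\sum_{i=1}^d a_ie^{k_ix}$ and keeping the part multilinear in the vectors $a_i$. A series is \emph{local} if its symbols are polynomial in the $k_i$, and in general we allow rational symbols. Then $\partial$ is multiplication by $\sum k_i$, and it is invertible on series without constant term. The integral is restriction to $\sum k_i=0$, which is defined on any product of two such series. The usual rules $\partial\partial^{-1}=\partial^{-1}\partial=1$ and $(\partial^{-1})^\dagger=-\partial^{-1}$ therefore hold exactly.

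Hamiltonians start with quadratic terms, and a prime denotes the Fr\'echet derivative. A skew-adjoint operator $\D$ is Hamiltonian if it satisfies the Jacobi identity
\begin{equation}
\sum_{\rm cyclic}\int dx\,\ip{\phi_1}{\D'[\D\phi_3]\phi_2}=0\;.\label{jac}
\end{equation}

\section{Symmetric Space Systems}

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be a finite-dimensional Lie algebra with $[\mathfrak k,\mathfrak k]\subset\mathfrak k$, $[\mathfrak k,\mathfrak p]\subset\mathfrak p$ and $[\mathfrak p,\mathfrak p]\subset\mathfrak k$. Let $\ip{\cdot}{\cdot}$ be a nondegenerate invariant symmetric form with $\mathfrak k\perp\mathfrak p$. Gradients and adjoints in this section refer to this form. Fix $\ell,m\in\mathfrak p$ with $[\ell,m]=0$ and $\ip{\ell}{m}=1$. Let $V$ be the orthogonal complement of $\ell$ and $m$ in $\mathfrak p$, and let $u$ take values in $V$. We consider two cases:
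\[
\begin{array}{lll}
\mbox{static:}&\ell=m\;,&A=m+u_x\;,\\[4pt]
\mbox{light-cone:}\quad&\ip{\ell}{\ell}=\ip{m}{m}=0\;,\quad&A=m+u_x-\frac12\ip{u_x}{u_x}\,\ell\;.
\end{array}
\]
With $\pi$ the orthogonal projection onto $V$, our system is
\begin{equation}
u_{xt}=\pi[[m,u],A]+(Fu_x)_x\;,\qquad F=\tfrac12\ip{[\ell,u]}{[m,u]}\;.\label{sys}
\end{equation}
It comes from the coupled dispersionless system of Kakuhata and Konno \cite{KK}, read as a flow of curves in $\mathfrak p$ with tangent $A$. In the second case the curves are null, $\ip AA=0$, and are parametrized as in the light-cone gauge of string theory \cite{GGRT}.

Define a map $\Pi:\mathfrak p\to V$ and its adjoint by
\[
\Pi Z=\pi Z-\ip{\ell}{Z}u_x\;,\qquad \Pi^\dagger\phi=\phi-\ip{u_x}{\phi}\ell\;.
\]
Since $\ip\ell A=1$, we have $\Pi A=0$. For $\mathfrak p$-valued $Z$ and $z=\ip\ell Z$,
\begin{equation}
\ip{A}{Z_x}=0\quad\Longrightarrow\quad A'[\Pi Z]=(Z-zA)_x\;.\label{lift}
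\end{equation}
In the static case this holds because $Z-zA=\Pi Z$. In the light-cone case the two sides have the same projection on $V$ and are orthogonal to $\ell$, so they differ by a multiple of $\ell$. Both are also orthogonal to $A$, so that multiple is zero. We note also that in the static case
\begin{equation}
\ip AY=0\quad\Longrightarrow\quad Y=\Pi^\dagger\pi Y\;.\label{stat}
\end{equation}

Take $Z=\partial^{-1}[[m,u],A]$, for which $\ip A{Z_x}=0$. The form $\ip{[\ell,a]}{[m,b]}$ is symmetric in $a,b$, because $\ad\ell$ and $\ad m$ commute. Hence $z_x=-\ip{[\ell,u_x]}{[m,u]}=-F_x$, and (\ref{sys}) has the evolutionary form
\begin{equation}
u_t=K=\Pi\,\partial^{-1}[[m,u],A]\;.\label{flow}
\end{equation}
By (\ref{lift}) it is equivalent to $A_t=[[m,u],A]+(FA)_x$. Together with $[m,A]=[m,u_x]$, this is the ZCR (\ref{zc}) with
\begin{equation}
X=\lambda A\;,\qquad T=\lambda FA+[m,u]-\lambda^{-1}m\;.\label{lax}
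\end{equation}

The first Hamiltonian structure is
\begin{equation}
\begin{gathered}
\D_1=\Pi\,\partial^{-1}\Pi^\dagger\;,\\
H_2=\int dx\left(\tfrac12\ip{[m,u]}{[m,u]}+\tfrac13\ip{[m,u]}{[u_x,u]}-\tfrac\epsilon2F\ip{u_x}{u_x}\right),
\end{gathered}\label{first}
\end{equation}
where $\epsilon=0$ in the static case and $\epsilon=1$ in the light-cone case. Indeed, after an integration by parts, the variation of $\ip{[m,u]}{[u_x,u]}$ along $v$ is
\[
\ip{[m,v]}{[u_x,u]}+\ip{[m,u_x]}{[u,v]}+2\ip{[m,u]}{[u_x,v]}=3\ip{[[m,u],u_x]}{v}\;,
\]
by the Jacobi identity of $\mathfrak g$. So the first two terms of $H_2$ have gradient $\pi[[m,u],m+u_x]$. In the static case (\ref{stat}) now gives $\D_1\delta H_2=K$. In the light-cone case $\Pi\ell=0$, so $\D_1=\partial^{-1}$. The last term of $H_2$ then has gradient $(Fu_x)_x-\frac12\ip{u_x}{u_x}\pi[[m,u],\ell]$, so $\delta H_2$ is the right-hand side of (\ref{sys}).

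The second operator is
\begin{equation}
\D_2=\Pi\,\partial^{-1}{\cal B}\,\partial^{-1}\Pi^\dagger\;,\qquad {\cal B}\xi=\left[\partial^{-1}[A,\xi],A\right],\label{second}
\end{equation}
and its Hamiltonian in the static and light-cone cases is, respectively,
\[
H_1=\int dx\left(1-\sqrt{1+\ip{u_x}{u_x}}\right),\qquad H_1=-\frac12\int dx\,\ip{u_x}{u_x}\;.
\]
Here $\delta H_1=(\rho u_x)_x$, with $\rho=\ip AA^{-1/2}$ and $\rho=1$, respectively. In both cases $\Pi^\dagger\delta H_1=(\rho A)_x$, so $\partial^{-1}\Pi^\dagger\delta H_1=\rho A-m$. Since ${\cal B}(\rho A-m)=[[m,u],A]$, we get
\begin{equation}
\D_2\,\delta H_1=K\;,\qquad \D_1\,\delta H_1=u_x\;.\label{seed}
\end{equation}

We now prove that \emph{every linear combination of $\D_1$ and $\D_2$ is Hamiltonian, so that every system (\ref{sys}) is bi-Hamiltonian.} The idea is Poisson reduction \cite{MR} of the current algebra bracket, but the verification is direct.

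Consider first the operator ${\cal P}=\mu_1\partial+\mu_2{\cal B}$, with $A$ as an independent field. For $\mathfrak p$-valued $\xi_i$ put $\alpha_i=\partial^{-1}[A,\xi_i]$. Then $\int dx\,\ip{\xi_1}{{\cal B}\xi_2}=\int dx\,\ip{\alpha_{1,x}}{\alpha_2}$, so ${\cal P}$ is skew-adjoint. Varying $A$ along $Y$ gives
\begin{equation}
\int dx\,\ip{\xi_1}{{\cal B}'[Y]\xi_2}=\int dx\,\ip{Y}{[\alpha_1,\xi_2]-[\alpha_2,\xi_1]}\;.\label{var}
\end{equation}
For $Y={\cal B}\xi_3=[\alpha_3,A]$, the terms of the cyclic sum in which $\xi_1$ appears explicitly are
\[
\ip{A}{[[\alpha_3,\alpha_2],\xi_1]}=\ip{\alpha_{1,x}}{[\alpha_2,\alpha_3]}\;,
\]
so the whole integrand is the derivative of $\ip{\alpha_1}{[\alpha_2,\alpha_3]}$. For $Y=\xi_{3,x}$, the terms containing $\alpha_1$ give
\[
\int dx\,\ip{\alpha_1}{[\xi_2,\xi_3]_x}=-\int dx\,\ip{A}{[\xi_1,[\xi_2,\xi_3]]}\;,
\]
whose cyclic sum is zero. Thus ${\cal P}$ satisfies (\ref{jac}). For $Y=(fA)_x$ with scalar $f$ we integrate (\ref{var}) by parts. The two terms $\ip{\alpha_{1,x}}{\alpha_{2,x}}$ cancel, and we obtain
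\begin{equation}
\int dx\,\ip{\xi_1}{{\cal P}'[(fA)_x]\xi_2}=\int dx\,f\left(\ip{\xi_{2,x}}{{\cal P}\xi_1}-\ip{\xi_{1,x}}{{\cal P}\xi_2}\right).\label{rep}
\end{equation}

Now let $\D=\mu_1\D_1+\mu_2\D_2=\Pi\partial^{-1}{\cal P}\partial^{-1}\Pi^\dagger$, and put
\[
\xi_i=\partial^{-1}\Pi^\dagger\phi_i\;,\quad Z_i=\partial^{-1}{\cal P}\xi_i\;,\quad z_i=\ip\ell{Z_i}\;,\quad U_i=\Pi Z_i=\D\phi_i\;.
\]
Both $\xi_{i,x}$ and ${\cal B}\xi_i$ are orthogonal to $A$, so (\ref{lift}) gives $A'[U_3]={\cal P}\xi_3-(z_3A)_x$. Moreover,
\[
\Pi'[U_3]Z_j=-z_jU_{3,x}\;,\qquad \ip{\xi_{i,x}}{{\cal P}\xi_j}=\ip{\phi_i}{\Pi Z_{j,x}}=\ip{\phi_i}{U_{j,x}+z_ju_{xx}}\;.
\]
We differentiate the three factors $\Pi$, ${\cal P}$ and $\Pi^\dagger$ of $\D$ and use (\ref{rep}) with $f=z_3$. With $\tau_{ijk}=\int dx\,z_i\ip{\phi_j}{U_{k,x}}$, the result is
\begin{align*}
\int dx\,\ip{\phi_1}{\D'[U_3]\phi_2}={}&(\tau_{123}-\tau_{312})+(\tau_{321}-\tau_{213})\\
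&+\int dx\,z_3\ip{z_1\phi_2-z_2\phi_1}{u_{xx}}-\int dx\,\ip{\xi_1}{{\cal P}'[{\cal P}\xi_3]\xi_2}\;.
\end{align*}
Each of the four groups has zero cyclic sum, which proves (\ref{jac}).

The examples in Sections 3 and 4 have two further properties:
\begin{equation}
(\ad m)^2=-1\ \mbox{ on }V\;,\qquad A=r\,e^{\ad\omega}m\;,\label{hyp}
\end{equation}
where the scalar $r-1$ and the $\mathfrak k$-valued $\omega$ are local and vanish at $u=0$. We show that \emph{under (\ref{hyp}) the pair generates infinitely many linearly independent local conserved charges in involution, and their flows are local commuting symmetries.}

The first property gives $(\ad m)^3=-\ad m$ on $\mathfrak p$, and by taking adjoints also on $\mathfrak k$. So $\ad m$ is semisimple. By the second, $\partial-\lambda A$ is gauge equivalent to $\partial+q-\lambda rm$ with $q$ local. We apply the diagonalization lemma of Drinfeld and Sokolov \cite{DS}, with $r^{-1}\partial$ as the derivation. It provides local $q_j$, vanishing with $q$, such that conjugation by $\exp\sum_{j\ge1}\lambda^{-j}q_j$ turns this operator into one that commutes with $m$. Conjugating $m$ back, we get a local series $\sum_{j\ge0}\lambda^{-j}S_j$ with
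\[
S_0=A/r\;,\qquad S_{j,x}=[A,S_{j+1}]\;,\qquad S_j|_{u=0}=0\quad(j\ge1)\;.
\]
These relations persist if we keep only the $\mathfrak p$-part of $S_j$ for even $j$ and the $\mathfrak k$-part for odd $j$. Then $\zeta_0=S_0-m$ and $\zeta_j=(-1)^jS_{2j}$ for $j\ge1$ satisfy ${\cal B}\zeta_{j+1}=\zeta_{j,x}$. In particular $\ip{A}{\zeta_{j,x}}=0$.

In the static case put $\phi_j=\pi\zeta_{j,x}$, so that $\partial^{-1}\Pi^\dagger\phi_j=\zeta_j$ by (\ref{stat}). In the light-cone case put $\phi_j=(\Pi\zeta_j)_x$. There $A'[U]=\Pi^\dagger U_x$, so $\partial^{-1}\Pi^\dagger\phi_j=\zeta_j-\ip\ell{\zeta_j}A$ by (\ref{lift}). Since $\Pi$ and ${\cal B}$ annihilate multiples of $A$, in both cases
\[
\D_2\phi_{j+1}=\Pi\zeta_j=\D_1\phi_j\;.
\]
At $u=0$ the operators $\D_1$ and $\D_2$ reduce to $\partial^{-1}$ and $\partial^{-3}$, so both are injective. From $\Pi\zeta_0=u_x$ and (\ref{seed}) we get $\phi_0=\delta H_1$, and by (\ref{bih}) we can start the chain with $\phi_{-1}=\delta H_2$.

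Magri's theorem \cite{Mag,Do} states that, for a compatible pair with $\D_2$ injective, such a chain consists of gradients if its first two terms do. It also states that the corresponding functionals are in involution for both brackets, so that their flows commute. The gradients $\phi_j$ are local, hence so are the functionals, and the flows $\Pi\zeta_j$ are local too. Independence follows because $\phi_j$ has linear part $\partial^{2j+2}u$.

\section{Dimakis--M\"uller-Hoissen--Matsuno Systems}

Let $C$ be a symmetric $n\times n$ matrix and $(a,b)=a^TCb$. The system of \cite{DM,Ma1} is
\begin{equation}
u_{xt}=u+\tfrac12\left[(u,u)\,u_x\right]_x\;,\qquad u=(u_1,\dots,u_n)^T\;.\label{dmm}
\end{equation}
For $n=4$ and $C=\mathbb I$ it is the coupled complex SP equation \cite{Fe2}. Suppose that $C$ is invertible. Extend the form to $\mathfrak p=\mathbb Re\oplus\mathbb R^n$, with $e$ a unit vector orthogonal to $\mathbb R^n$, and take the symmetric Lie algebra of constant curvature,
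\begin{equation}
\mathfrak k=\Lambda^2\mathfrak p\;,\qquad [a,b]=a\wedge b\;,\qquad [[a,b],c]=(a,c)b-(b,c)a\;.\label{sphere}
\end{equation}
In the static case with $m=e$ we have $F=\frac12(u,u)$ and $[[e,u],A]=u-F_xe$, so (\ref{sys}) is (\ref{dmm}). Conditions (\ref{hyp}) hold, with $r$ the length of $A$ and $e^{\ad\omega}$ a rotation in the plane of $e$ and $u_x$.

Since ${\cal B}\xi={\cal B}\Pi\xi$ is orthogonal to $A$, (\ref{stat}) gives ${\cal B}=\Pi^\dagger{\cal J}\Pi$ with ${\cal J}=\pi{\cal B}|_V$. For the rest of this section we use ordinary gradients with respect to $u_1,\dots,u_n$. The results of Section 2 then say that \emph{for every $n$ and every invertible $C$, the system (\ref{dmm}) has the bi-Hamiltonian structure}
\begin{equation}
\begin{aligned}
\D_1&=C^{-1}\partial^{-1}+u_x\partial^{-1}u_x^T\;,&\quad H_2&=\frac12\int dx\,(u,u)\;,\\
\D_2&=\D_1{\cal J}\D_1\;,& H_1&=\int dx\left(1-\sqrt{1+(u_x,u_x)}\right),
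\end{aligned}\label{pair}
\end{equation}
where
\[
{\cal J}U=C\,\partial^{-1}U+C\left[\partial^{-1}\!\left(Uu_x^T-u_xU^T\right)\right]Cu_x\;.
\]
The recursion operator is $R=\D_1{\cal J}$. For $n=1$ and $C=1$ the operators ${\cal J}^{-1}=\partial$ and $\D_1$ are Brunelli's pair. For $n=2$ and $(u,u)=u_1u_2$, our $\D_1$ is the second operator of \cite{BS}, and ${\cal J}=\frac14\varepsilon^{-1}\D_1\varepsilon^{-1}$, where $\varepsilon=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ is their first operator.

So for $n\le2$ there is a local Hamiltonian operator, and we now ask whether (\ref{pair}) can be simplified in this way for larger $n$. Call an operator \emph{regular} if it is a series $\sum_{d\ge0}\D^{(d)}$ of matrix pseudodifferential operators, the coefficients of $\D^{(d)}$ being differential polynomials in $u$ homogeneous of degree $d$. By Taylor expansion, this covers all pseudodifferential operators whose coefficients are functions of $u,u_x,\dots$ analytic at zero. Following \cite{MaN}, call it \emph{weakly nonlocal} if it has the form
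\begin{equation}
\D=L+\sum_{j=1}^sP_j\,\partial^{-1}Q_j^T\;,\label{wnl}
\end{equation}
with $L$ differential and $P_j$, $Q_j$ local vectors.

If $K=\D\,\delta H$ with $\D$ Hamiltonian, the Jacobi identity implies that $\D$ is \emph{invariant}:
\begin{equation}
\D'[K]=K'\D+\D K'^\dagger\;,\qquad K'=\partial^{-1}+\tfrac12(u,u)\partial+u_xu^TC\;.\label{inv}
\end{equation}
We prove the following for $n\ge3$ and invertible $C$.

\begin{enumerate}
\item[(a)] \emph{The regular skew-adjoint invariant operators are exactly $\sum_{j\ge j_0}c_jR^j\D_1$, with $j_0\in\mathbb Z$ and constant $c_j$. In particular, every regular Hamiltonian operator of (\ref{dmm}) has this form.}
\item[(b)] \emph{The only weakly nonlocal operators among them are the multiples of $\D_1$.}
\item[(c)] \emph{No nonzero operator among them is differential or has a differential inverse.}
\end{enumerate}

We use resonances of the dispersion law, in the spirit of \cite{ZS,MN}. Let the operators act on $e^{\eta x}$, so that their symbols are Laurent series in $\eta^{-1}$ with coefficients polynomial in the $k_i$. In degree $d\ge1$, equation (\ref{inv}) expresses the product of the symbol of $\D^{(d)}$ with the nonzero factor
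\[
\sum_{i=1}^d\frac1{k_i}+\frac1\eta-\frac1{\eta+\sum k_i}
\]
linearly through $\D^{(d-2)}$. Hence $\D^{(1)}=0$, and an invariant operator is determined by $\D^{(0)}=M(\partial)$.

Let $N$ be the symbol of $\D^{(2)}$ at $u=ae^{k_1x}+be^{k_2x}$. Put $\sigma=k_1+k_2$ and $E=k_1ab^T+k_2ba^T$. The quadratic part of (\ref{inv}) is
\begin{equation}
\Delta N=(a,b)\left[\eta M(\eta)-(\eta+\sigma)M(\eta+\sigma)\right]+ECM(\eta)+M(\eta+\sigma)CE^T,\label{hom}
\end{equation}
where
\[
\Delta=\frac1{k_1}+\frac1{k_2}+\frac1\eta-\frac1{\eta+\sigma}=\frac{\sigma(\eta+k_1)(\eta+k_2)}{k_1k_2\,\eta(\eta+\sigma)}\;.
\]
At $\sigma=0$ the left-hand side vanishes. With $\Omega_{a,b}=ab^T-ba^T$, we obtain $\Omega_{a,b}\,CM=MC\,\Omega_{a,b}$ for all $a,b$.

For $n\ge3$, matrices $M_1,M_2$ that satisfy $\Omega_{a,b}M_1=M_2\Omega_{a,b}$ for all $a,b$ are equal and scalar. Indeed, for independent $a,b$ the image of $\Omega_{a,b}$ is the plane they span. So $M_2$ preserves every plane, hence every line, and $M_2=\kappa\mathbb I$. Then all $\Omega_{a,b}$ annihilate $M_1-\kappa\mathbb I$, which must vanish. Applying this to each coefficient of $M$, we find
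\begin{equation}
CM(\eta)=M(\eta)C=\kappa(\eta)\,\mathbb I\;.\label{kappa}
\end{equation}
The derivation of (\ref{kappa}) did not use the invertibility of $C$.

For invertible $C$, skew-adjointness makes $\kappa$ odd, so $\kappa=\sum_{j\ge j_0}c_j\eta^{-2j-1}$. The operator $R=\partial^{-2}+\cdots$ can be inverted degree by degree and has order at most $-2$ in every degree. Hence $\sum c_jR^j\D_1$ is a regular operator. It is skew-adjoint and invariant because $\D_1$ and $\D_2$ are, and its part of degree zero is $M(\partial)$. So it equals $\D$, which proves (a).

For (b) and (c), suppose that $M$ and $N$ are rational, and put $h(\eta)=\eta\kappa(\eta)$. Choose $b=a$ with $(a,a)\ne0$, and choose $\theta\ne0$ with $\theta^Ta=0$. Then (\ref{hom}) and (\ref{kappa}) give
\begin{equation}
\theta^T\mathop{\rm Res}_{\eta=-k_1}N=(a,a)\,k_1^2k_2^2\;\frac{h(k_1)-h(k_2)}{k_1^2-k_2^2}\;\theta^TC^{-1}\;.\label{res}
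\end{equation}

Let $\D$ have the form (\ref{wnl}), so that $h$ is an even polynomial. The symbols of $\D$ have at most simple poles, on the hyperplanes $\eta+\sum_{i\in I}k_i=0$. The residue there is $\sum_jP_jQ_j^T$, where $Q_j$ is evaluated on the waves labelled by $I$ and $P_j$ on the others. Take the residues of (\ref{inv}) for which $I$ and its complement both have odd size. Since $K$ is odd in $u$, they involve only the odd parts of $P_j$ and $Q_j$, which we denote by the same letters. With ${\cal L}P=P'[K]-K'P$, these residues give
\[
\sum_j\left({\cal L}P_j\otimes Q_j+P_j\otimes{\cal L}Q_j\right)=0\;.
\]
After rewriting $\sum P_j\otimes Q_j$, we may assume that the $Q_j$ are linearly independent. Applying linear functionals dual to them to the second factor shows that ${\cal L}$ preserves the span of the $P_j$.

Consider the elements of this span that have no linear part. They include every ${\cal L}P_j$, because constant coefficient operators commute with $\partial^{-1}$. On their cubic symbols ${\cal L}$ acts as multiplication by $\Delta$, with $\eta$ as the third wave number. A finite-dimensional space of symbols that is stable under multiplication by a nonconstant rational function is zero. Hence ${\cal L}P_j$ has no cubic part.

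Let $\Lambda(\partial)u$ be the linear part of $P_j$. The cubic symbol of $K$ is the matrix $(a,b)\eta\,\mathbb I+EC$ applied to the third vector. At $k_1=-k_2=k$ we have $\Delta=0$, and the vanishing of the cubic part of ${\cal L}P_j$ reads
\[
k\,[\Lambda(\eta),\Omega_{a,b}C]=\eta\left((\tilde a,b)+(a,\tilde b)\right)\mathbb I+k\left(\Omega_{\tilde a,b}+\Omega_{a,\tilde b}\right)C\;,
\]
where $\tilde a=\Lambda(k)a$ and $\tilde b=\Lambda(-k)b$. Taking the trace shows that the first term on the right is zero, so the right-hand side does not depend on $\eta$. Thus $\Lambda(\eta)-\Lambda(0)$ commutes with all $\Omega_{a,b}C$, and it is scalar by the argument preceding (\ref{kappa}).

It follows that $\theta^T\Lambda(k_2)a$ does not depend on $k_2$, and so neither does the left-hand side of (\ref{res}). The right-hand side is a polynomial that vanishes at $k_2=0$, so it vanishes identically. Therefore $h$ is constant and $\D=h\D_1$. This proves (b), and also the first half of (c), since $\D_1$ is not differential.

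Finally, suppose that $\D^{-1}$ is differential. Then $M$ is rational and $N=-M(\eta+\sigma)\widetilde NM(\eta)$, where $\widetilde N$ is the polynomial symbol of the quadratic part of $\D^{-1}$. So $N$ has no pole at $\eta=-k_1$, and (\ref{res}) again gives $\D=h\D_1$, with $h$ a nonzero constant. But the quadratic symbol of $\D_1$,
\[
k_1k_2\left(\frac{ab^T}{\eta+k_2}+\frac{ba^T}{\eta+k_1}\right),
\]
does have this pole. This contradiction completes the proof of (c).

\section{Feng--Matsuno--Popowicz Systems}

Let $u_1$ and $u_2$ now be vectors with $n_1$ and $n_2$ components, each space carrying its own nondegenerate symmetric form $(\cdot,\cdot)$. Consider the system
\begin{equation}
u_{1,xt}=(1-\nu)u_1+(Fu_{1,x})_x\;,\qquad u_{2,xt}=(1+\nu)u_2+(Fu_{2,x})_x\;,\label{feng}
\end{equation}
where
\[
F=\tfrac14\left[(u_1,u_1)+(u_2,u_2)\right],\qquad \nu=\tfrac14\left[(u_{1,x},u_{1,x})-(u_{2,x},u_{2,x})\right].
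\]
For $n_1=n_2=1$, with $u_1=u+v$ and $u_2=u-v$, this is Feng's system \cite{Fe1},
\[
u_{xt}=u+uu_x^2+\tfrac12(u^2+v^2)u_{xx}\;,\qquad v_{xt}=v+vv_x^2+\tfrac12(u^2+v^2)v_{xx}\;.
\]
For $n_2=0$ it is Matsuno's modified system \cite{Ma2} with nondegenerate coupling. The choice $n_1=4$, $F=v_0v_1+v_2v_3$ then gives the four-component Matsuno system of \cite{Po}. For $u_1=v_0+v_1$ and $u_2=(v_0-v_1,v_2,v_3)$, with $(u_2,u_2)=(v_0-v_1)^2+4v_2v_3$, it becomes
\begin{gather*}
v_{0,xt}=v_0-\nu v_1+(Fv_{0,x})_x\;,\qquad v_{1,xt}=v_1-\nu v_0+(Fv_{1,x})_x\;,\\
v_{j,xt}=(1+\nu)v_j+(Fv_{j,x})_x\;,\qquad j=2,3\;,
\end{gather*}
where $F=\frac12(v_0^2+v_1^2)+v_2v_3$ and $\nu=v_{0,x}v_{1,x}-v_{2,x}v_{3,x}$. This is the four-component Feng system of \cite{Po}.\footnote{We take the terms $v_3(v_2^2)_{xx}$ and $v_2(v_3^2)_{xx}$ in equation (24) of the arXiv version of \cite{Po} with the coefficient $\frac12$, as the reductions stated there require.}

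Take the direct sum of two algebras (\ref{sphere}), with unit vectors $e_1$ and $e_2$, and let $\ip\cdot\cdot$ be the \emph{difference} of their invariant forms. The vectors
\[
m=e_1+e_2\;,\qquad \ell=\tfrac12(e_1-e_2)
\]
are null, commute and satisfy $\ip\ell m=1$, so we are in the light-cone case. With $s_1=1$ and $s_2=-1$, the two components of $A$ are $(1-s_i\nu)e_i+u_{i,x}$. Then (\ref{sys}) is (\ref{feng}), and (\ref{lax}) is its ZCR. Since $A$ is null, its two components have the same length $r$, and a rotation in each summand gives (\ref{hyp}).

Consequently \emph{the system (\ref{feng}) is bi-Hamiltonian and has an infinite local hierarchy for all $n_1$ and $n_2$.} With gradients taken with respect to $\ip\cdot\cdot$, the first structure (\ref{first}) is
\[
\D_1=\partial^{-1}\;,\qquad H_2=\int dx\left[\tfrac12(u_1,u_1)-\tfrac12(u_2,u_2)-2F\nu\right].
\]
The second has $H_1=-2\int dx\,\nu$, and (\ref{second}) becomes
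\[
(\D_2\phi)_i=\partial^{-1}\Bigl((1-s_i\nu)\gamma_i+[\Gamma_i,u_{i,x}]\Bigr)+\tfrac12\,u_{i,x}\,\partial^{-1}\sum_{j=1}^2(\gamma_j,u_{j,x})\;,
\]
where
\[
\gamma_i=\partial^{-1}\Bigl((1-s_i\nu)\,\partial^{-1}\phi_i+\tfrac12s_iu_{i,x}\,\partial^{-1}\ip{u_x}{\phi}\Bigr),\qquad
\Gamma_i=\partial^{-1}\left(u_{i,x}\wedge\partial^{-1}\phi_i\right).
\]
As a check, $\phi=\delta H_1=u_{xx}$ gives $\gamma_i=u_i$ and $\Gamma_i=0$, which reproduces (\ref{feng}). For $n_1=n_2=1$ the terms $\Gamma_i$ are absent. In the variables $u,v$ our two operators are then one half of those obtained in \cite{BS}, and our Hamiltonians are twice theirs.

\section{Yao--Zeng Systems}

It remains to consider (\ref{dmm}) with $C$ singular and nonzero. Separating the components $v$ along the kernel of $C$, we get
\begin{equation}
u_{xt}=u+\tfrac12\left[(u,u)u_x\right]_x\;,\qquad v_{xt}=v+\tfrac12\left[(u,u)v_x\right]_x\;.\label{yz}
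\end{equation}
For scalar $u$ and $v$ this is the Yao--Zeng system \cite{YZ}, which is bi-Hamiltonian and has the local operator $\varepsilon$ \cite{BS}. The nonlinear systems of \cite{Ho} are also of this type whenever their two groups of fields have different sizes.

The structure constants in (\ref{sphere}) are polynomial in $C$, so they define a Lie algebra for singular $C$ too. The relation $[[e,u],A]=u-F_xe$ still holds, and therefore (\ref{lax}) is a ZCR in every dimension. Nevertheless, \emph{with three or more components in total, the system (\ref{yz}) has no regular Hamiltonian structure.}

Indeed, suppose that $K=\D\,\delta H$ with $\D$ regular and Hamiltonian. The linear part of this equality expresses $\eta^{-1}\mathbb I$ as a product with left factor $M(\eta)$, so $M$ is invertible. On the other hand, (\ref{kappa}) holds for singular $C$. There $CM=\kappa\mathbb I$ forces $\kappa=0$, and then $C=0$, a contradiction.

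\section{Conclusions}

We have constructed one compatible pair of Hamiltonian operators, (\ref{first}) and (\ref{second}), for all the systems (\ref{sys}). It extends the DMM and Feng results of \cite{BS} to any number of components and covers the coupled complex and modified SP equations. It also solves Popowicz's problem for his four-component Feng and Matsuno systems.

For the family (\ref{dmm}) with $C\ne0$, the members with $n\le2$ are, up to complex linear changes of variables, the SP, two-component DMM and Yao--Zeng equations. Combining our results with \cite{Br,BS}, we obtain a complete answer in the class of regular operators. The system is Hamiltonian if and only if $C$ is invertible or $n\le2$, and it is then bi-Hamiltonian. It has a local Hamiltonian operator if and only if $n\le2$. For $n\ge3$ no pair of independent weakly nonlocal operators exists, so a stronger nonlocality such as that of $\D_2$ cannot be avoided.

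The negative statements do not cover operators that are singular at $u=0$, have nonlocal coefficients, or depend explicitly on $x$ or $t$. We have not classified the Hamiltonian operators of (\ref{feng}), and we have not treated the systems of the type proposed in \cite{PKB}.

\end{document}
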